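\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\In}{in}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}

\title{On the Mori models of del Pezzo fibrations of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Mori fibre spaces that are square birational to a smooth del Pezzo fibration of degree $1$, or to a general one of degree $2$. They are all Gorenstein, and they are indexed by the cusps of anticanonical curves in the fibres. For a birationally rigid fibration this lists every Mori fibre space in the birational class. In particular, a general sufficiently twisted fibration of degree $1$ is the only Mori fibre space in its class. For conic bundles, and for del Pezzo fibrations of any other degree, the class always contains infinitely many.
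\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The birational classification of uniruled complex $3$-folds asks for all the Mori fibre spaces with a given function field.

\begin{defi}
A \emph{Mori fibre space} is a $K$-negative extremal contraction $X\to B$ of a $\Q$-factorial terminal projective variety, with $\dim B<\dim X$. If $X$ is a $3$-fold, $B$ is a curve and the generic fibre has degree $d$, we call it a \emph{$dP_d$ fibration}. It is \emph{smooth} if $X$ is smooth.
\end{defi}

\begin{defi}
Let $X\to C$ be a $dP_d$ fibration with generic fibre $S$. A \emph{model} of $S$ is a Mori fibre space over $C$ together with an identification of its generic fibre with $S$. Two models are equal if the resulting birational map between them is an isomorphism. We call $X$ \emph{birationally rigid} if every Mori fibre space birational to $X$ is isomorphic to a model of $S$.
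\end{defi}

The models are thus the Mori fibre spaces square birational to $X\to C$. For a Fano variety, rigidity settles the classification problem. For a fibration it leaves open the problem of finding the models.

Rigidity of smooth fibrations of low degree was studied by Pukhlikov \cite{Pu} and Grinenko \cite{G1}. Ahmadinezhad \cite{A} studied the Sarkisov links of types III and IV that make a $dP_2$ fibration non-rigid. Less is known about models, which are related by links of type II; see \cite{G3} for a discussion. Preferred models are constructed in \cite{C2,Ko,AFK}. Park \cite{Pa} proved that in degree at most $4$ a smooth fibre cannot be exchanged for another smooth fibre. Grinenko \cite{G2,G3} analysed maps between Gorenstein models. These results restrict both of the models being compared, whereas an arbitrary Mori fibre space can have multiple fibres and points of higher index.

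A criterion of Cheltsov \cite{Ch} excludes modifications of a fibre with global log canonical threshold at least $1$. It is also noted in \cite[Remark 3.8]{BCDP}, with reference to work of Krylov, that some $dP_1$ fibrations admit no Sarkisov link. But the threshold is less than $1$ at the fibres of a $dP_1$ fibration that contain a cuspidal anticanonical curve, and at every smooth fibre of a $dP_2$ fibration.

We find all models, with no assumption on their singularities or fibres, when $X$ is any smooth $dP_1$ fibration or a general smooth $dP_2$ fibration (Theorem~\ref{main}). Together with Pukhlikov's theorem, this gives every Mori fibre space in the birational class of a sufficiently twisted $X$ (Corollary~\ref{class}). We do not classify the models when $X$ is singular or has degree $3$. In degree $3$ we show only that there are infinitely many.

\section{Construction}\label{construction}

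Let $X\to C$ be a smooth $dP_d$ fibration with $d\le2$. Fix $o\in C$, a local parameter $t$ at $o$, and the fibre $F$ over $o$. Near $o$, the $3$-fold is a hypersurface with coefficients in $\O_{C,o}$ (see \cite{G1,G3}):
\[
\begin{array}{lll}
d=1:& y^2=x^3+f(u,v)x+g(u,v)&\text{in }\P(1,1,2,3),\\
d=2:& y^2=G(u,v,x)&\text{in }\P(1,1,1,2).
\end{array}
\]
Here $f,g,G$ have degrees $4,6,4$. For $d=1$, the equations $f=0$ and $g=0$ define curves on a ruled surface over $C$, unless $f$ vanishes identically. For $d=2$, a \emph{flex} (respectively \emph{hyperflex}) is a smooth point of the branch quartic of a fibre where the tangent line has contact $3$ (respectively $4$). We regard it as a point of $X$.

\begin{defi}
A \emph{cusp} of $X$ is a smooth point $q$ of a fibre $F$ at which some member of $|-K_F|$ has an ordinary cusp.

If $d=1$, cusps correspond to common roots of $f|_F$ and $g|_F$ that are simple roots of $g|_F$. We let $i(q)\in\{1,2,\dots,\infty\}$ be the local intersection number of $f$ and $g$ there. If $d=2$, the cusps are the flexes, and we put $i(q)=\infty$.
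\end{defi}

Let $q\in F$ be a cusp and $i=i(q)$. After an \'etale base change, the simple root of $g$, or the flex, extends to a section. Move the root to $u=0$, or move the flex to $u=x=0$ with tangent line $u=0$. After rescaling, the equation in the chart $v=1$ is
\begin{equation}\label{cusp}
y^2=u+x^3+\varepsilon t^ix+(\text{terms in $u,x$ of weight}\ge8).
\end{equation}
Here $x,y,u$ have weights $2,3,6$ and $\varepsilon$ is a unit. The term $\varepsilon t^ix$ is absent if $i=\infty$.

At a hyperflex $q$, take any section of the family of quartics through $q$, and move it to $u=x=0$ with tangent line $u=0$. The coefficients of $x^2$ and $x^3$ then vanish at $o$. We call $q$ \emph{simple} if the coefficient of $x^2$ has a simple zero. This does not depend on the choices. For a suitable parameter $t$ the equation becomes
\begin{equation}\label{hyper}
y^2=u+x^4+2tx^2+O(t)x^3+(\text{terms in $u,x$ of weight}\ge5),
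\end{equation}
where $x,y,u$ now have weights $1,2,4$.

In both cases $t,x,y$ are local coordinates on $X$ at $q$. Put $(j,s_{\max})=(2,i/4)$ for \eqref{cusp} and $(j,s_{\max})=(1,1/2)$ for \eqref{hyper}.

\begin{defi}
Let $0<s\le s_{\max}$ be rational, and put $t=\tau^N$, where $N$ is the denominator of $s$. The hypersurface $X(s)$ is obtained by substituting
\[
x=t^{js}x_s,\qquad y=t^{(j+1)s}y_s,\qquad u=t^{(2j+2)s}u_s
\]
in the homogeneous equation and dividing by $t^{(2j+2)s}$. Its central fibre $F(s)$ induces the monomial valuation $w_s$ with weights $(1,js,(j+1)s)$ in $t,x,y$.
\end{defi}

For integral $s$, substitutions of this kind appear in \cite{C2,Ko,Pa,G2}. Dropping subscripts, $F(s)$ is one of
\begin{equation}\label{fibres}
y^2=uv^5+x^3+cxv^4,\qquad y^2=uv^3+x^3v,\qquad y^2=uv^3+x^4+cx^2v^2,
\end{equation}
where $c\neq0$ exactly when $s=s_{\max}$. Each surface has one singular point, at $v=x=y=0$, of type $E_8$, $E_7$, $E_6$ respectively. The cusps and hyperflexes in the chart $v=1$ are as follows.
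\begin{itemize}
\item If $s<s_{\max}$, the origin is the only one.
\item If $s=s_{\max}$, the first surface has none. The third, for which $c=2$, has two flexes, exchanged by $x\mapsto-x$.
\end{itemize}

\section{Models of $dP_1$ and $dP_2$ fibrations}

\begin{defi}\label{general}
A smooth $dP_2$ fibration is \emph{general} if the branch quartic of each fibre is smooth or has a single node, and all hyperflexes are simple.
\end{defi}

These conditions fail in codimension $2$ in the space of $1$-jets of families of quartics. They therefore hold for a general member of any linear system that generates these jets at each point of $C$.

\subsection{The main result}

\begin{theorem}\label{main}
Let $X\to C$ be a smooth $dP_1$ fibration or a general smooth $dP_2$ fibration, with generic fibre $S$. The models of $S$ are in bijection with the finitely supported functions $k\colon\{\text{cusps of }X\}\to\Z_{\ge0}$ such that
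\begin{enumerate}[(i)]
\item each fibre contains at most one cusp with $k(q)>0$, and
\item $4k(q)\le i(q)$ for every cusp $q$.
\end{enumerate}
The model $X_k$ is $X(k(q))$ near the fibre containing a cusp $q$ with $k(q)>0$, and it is $X$ elsewhere. In particular every model is Gorenstein and has reduced fibres. The new fibres are listed in Table~\ref{table}.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{c||c|c|c|c}
d&\text{centre }q&\text{values of }k(q)&\text{new fibre}&\text{singular point}\\ \hline\hline
1&f=g=0,\ \partial_ug\ne0&1\le k\le i(q)/4&y^2=uv^5+x^3+cxv^4&E_8\\ \hline
2&\text{a flex}&k\ge1&y^2=uv^3+x^3v&E_7
\end{array}
\]
\caption{All modifications of a fibre}\label{table}
\end{table}

Pukhlikov \cite{Pu} proved that $X$ is birationally rigid if $C=\P^1$ and $K_X^2$ is not in the interior of the Mori cone. The next statement, which follows at once from the theorem, applies in particular under this condition.

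\begin{cor}\label{class}
Suppose in addition that $X$ is birationally rigid. Then the Mori fibre spaces birational to $X$ are, up to isomorphism, exactly the $X_k$. If $d=1$, the number of models is
\[
\prod_{o\in C}\Bigl(1+\sum_{q\text{ over }o}\lfloor i(q)/4\rfloor\Bigr).
\]
If $d=1$ and $i(q)\le3$ for all $q$, then $X$ is the only Mori fibre space in its birational class.
\end{cor}

The last case includes the fibrations defined by general $f$ and $g$ of bidegrees $(4l,4)$ and $(6l,6)$ on $\P^1\times\P^1$, with $l\ge2$.

\section{Existence and comparison of models}

\subsection{The models $X_k$}

\begin{lm}\label{glue}
Let $X\to C$ be a $dP_d$ fibration. Let $Z\to C$ be obtained by replacing $X$, near finitely many points of $C$, by flat projective families with the same generic fibre whose central fibres are Du Val del Pezzo surfaces. Then $Z\to C$ is a Mori fibre space.
\end{lm}

\begin{proof}
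The new singularities are isolated compound Du Val points, so they are terminal \cite[Corollary 5.38]{KM}. The divisor $-K_Z$ is relatively ample, and all fibres are irreducible. Since $\rho(S)=1$, every Weil divisor is $\Q$-linearly equivalent to a combination of $K_Z$ and fibres. Hence $Z$ is $\Q$-factorial and $\rho(Z/C)=1$.
\end{proof}

For integral $s$, the construction of $X(s)$ can be carried out over $\O_{C,o}$. Indeed, approximate the \'etale coordinates modulo a high power of $t$; the substitution then gives the same fibre and the same valuation. So Lemma~\ref{glue} produces the models $X_k$. They are distinct, because the valuations $w_1,w_2,\dots$ attached to the various cusps are distinct.

\subsection{A minimum principle}

Let $X'$ be any model. Its fibre over $o$ is irreducible, so it defines a divisorial valuation $w'$. Two models with the same valuations at all points of $C$ are isomorphic in codimension one, and hence equal, since $-K$ is relatively ample on both. It remains to identify $w'$. For this we may replace $C$ by an \'etale neighbourhood of $o$.

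Choose $n>0$ and a finite-dimensional complex vector space $V\subset H^0(S,-nK_S)$ such that $-nK_{X'}$ is Cartier and generated by $V$ near the fibre. Let $Z$ be $X'$, $X$, or $X(k)$ for an integer $k$. The space $V$ defines a linear system without fixed components on $Z$. Let $M_Z$ be $\frac1n$ times this system, and put $M=M_X$.

For $0\ne\sigma\in V$, the expression $\sigma^{-1}(dt)^n$ is a rational $n$-canonical form. For a divisorial valuation $w$ with $w(t)>0$, set
\[
\varphi(w)=\max_{\sigma}\frac{\ord_w\bigl(\sigma^{-1}(dt)^n\bigr)}{n\,w(t)}.
\]
This does not refer to any model. Let $w_Z$ be the valuation of the fibre of $Z$. Computing the divisor of the form on $Z$, for general $\sigma$, gives
\begin{equation}\label{phi}
\varphi(w)-\varphi(w_Z)=a(w;Z,M_Z)/w(t),
\end{equation}
where $a$ denotes the discrepancy. This is a relative form of the Noether--Fano method of \cite{C1,Pu}; compare also the weight functions of \cite{MN}.

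Since $X'$ is terminal and $M_{X'}$ is free, \eqref{phi} shows that $w'$ is the unique valuation at which $\varphi$ is minimal. Theorem~\ref{main} therefore follows from the next statement.

\begin{prop}\label{key}
Let $w$ be a divisorial valuation with $w(t)>0$. Then either $\varphi(w)\ge\varphi(\ord_F)$, or $\varphi(w)\ge\varphi(w_k)$ for some cusp $q\in F$ and some integer $1\le k\le i(q)/4$.
\end{prop}

\section{Failing cases}

In this section we prove Proposition~\ref{key}. We use inversion of adjunction and the connectedness theorem \cite[Theorems 5.50 and 5.48]{KM}. We also use the fact that a pair of multiplicity at most $1$ at a smooth point is canonical there, and the following three results.
\begin{enumerate}[(E1)]
\item Let $Y$ be a $\Q$-factorial terminal $3$-fold, and suppose that a mobile pair $(Y,M_Y)$ is not canonical at $q$. Then there is a terminal divisorial contraction onto a neighbourhood of $q$ whose exceptional divisor has centre containing $q$ and has negative discrepancy for the pair \cite[Proposition 2.10]{C1}.
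\item A terminal divisorial contraction to a smooth point of a $3$-fold is a weighted blow-up with weights $(1,a,b)$ in suitable local coordinates \cite{Kk}.
\item The only terminal divisorial contraction whose centre contains a terminal point $\frac1r(1,a,r-a)$ is the blow-up with these weights \cite{Km}.
\end{enumerate}

Write $A(w)=a(w;X)+1$. Let $D\sim_\Q-K_F$ be the restriction to $F$ of a general member of $M$. We often use two simple estimates. If $w$ is monomial in coordinates $t,x',y'$, and $\nu$ is the monomial valuation on $F$ with the same weights on $x',y'$, then $w(M)\le\nu(D)$. Also, $\nu$ of an effective divisor is at most its multiplicity times the larger weight.

\subsection{Elimination process}

Let $\Gamma\in|-eK_F|$ be reduced. Subtracting the largest possible multiple of $\Gamma$ from $D$ and comparing degrees, we can write
\begin{equation}\label{split}
D=\tfrac{\theta}{e}\Gamma+(1-\theta)D',\qquad0\le\theta\le1.
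\end{equation}
Here $D'$ is effective, is numerically anticanonical, and omits a component of $\Gamma$. If $\theta=1$ the second term is absent. If $F$ is not normal, which can happen only for $d=1$, we read \eqref{split} as an equality of $1$-cycles. The argument in the next lemma follows Cheltsov, Park and Won \cite{CPW}.

\begin{lm}\label{surface}
Let $q$ be a smooth point of $F$.
\begin{enumerate}[(i)]
\item If $d=1$, let $T\in|-K_F|$ pass through $q$. If $d=2$ and $q$ is on the ramification curve, let $T\in|-K_F|$ be singular at $q$. In either case $D=\theta T+(1-\theta)D'$ with $\mult_qD'\le1$.
\item The pair $(F,D)$ is log canonical at $q$, unless $q$ is a cusp or a hyperflex.
\end{enumerate}
The same holds for any effective anticanonical $\Q$-divisor on a surface \eqref{fibres}, at points with $v\neq0$.
\end{lm}

\begin{proof}
(i) Apply \eqref{split} to $T$. A component of $T$ omitted by $D'$ has anticanonical degree at most its multiplicity at $q$. Intersecting it with $D'$ gives the bound.

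(ii) In the situation of (i), the curve $T$ is smooth or nodal at $q$, and the claim follows by convexity. So let $d=2$ and let $q$ be off the ramification curve.

If an anticanonical curve through $q$ splits as $L+L'$, then $L^2=1-L\cdot L'$. We have $L\cdot L'=2$, except that $L\cdot L'=3/2$ when the curve passes through the node of a fibre. On the two surfaces of degree $2$ in \eqref{fibres}, such a curve avoids the singular point, because the quartic is not a square on any line $x=\lambda v$.

Suppose that a valuation centred at $q$ has negative log discrepancy. Blow up $q$, with exceptional curve $\Sigma$, and choose $\tilde q\in\Sigma$ in the centre of the valuation. Let $\Gamma\in|-K_F|$ pass through $q$ in the direction $\tilde q$. It is smooth at $q$, so by \eqref{split} we may assume that $D$ omits a component of $\Gamma$.

Let $L$ be the component of $\Gamma$ through $q$. Write $D=\lambda L+\Omega$ with $L\not\subset\Omega$, and put $\mu=\mult_qD>1$. Then $\lambda\tilde L+\tilde\Omega+(\mu-1)\Sigma$ is not log canonical at $\tilde q$, and
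\[
\bigl(\tilde\Omega+(\mu-1)\Sigma\bigr)\cdot\tilde L=\Omega\cdot L+\lambda-1.
\]
If $\lambda=0$, this number is at most $1$. Otherwise $\Gamma=L+L'$ and $L'\not\subset D$. The number then equals $\lambda L\cdot L'\le D\cdot L'=1$, and in particular $\lambda\le1$. Both cases contradict inversion of adjunction.
\end{proof}

\begin{lm}\label{ordinary}
Along $F$, the pair $(X,M)$ is canonical away from the cusps and hyperflexes.
\end{lm}

\begin{proof}
Suppose that $F$ is smooth at $q$ and $(F,D)$ is log canonical there. For $w$ whose centre contains $q$ and lies in $F$, inversion of adjunction gives
\begin{equation}\label{inv}
w(M)\le A(w)-w(t),
\end{equation}
so $a(w;X,M)\ge0$. There are no horizontal non-canonical centres, since $V$ is free on $S$.

Now let $F$ be singular at $q$. Take a general curve through $q$ in $|-2K_F|$ if $d=1$, or in $|-K_F|$ if $d=2$. It has degree $2$, has multiplicity at least $2$ at $q$, and shares no component with $D$. Thus $\mult_qM\le1$. Since $X$ is smooth, the pair is canonical at $q$.
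\end{proof}

From now on $q$ is a cusp or a hyperflex, with equation \eqref{cusp} or \eqref{hyper}. Put
\[
\delta(s)=w_s(M)-(2j+1)s.
\]
This function is concave, being a minimum of affine functions, and $\delta(0)=0$. For the weights $(j,j+1)$ on $x,y$, the curve $T$ has order $2j+2$. So Lemma~\ref{surface}(i) gives
\begin{equation}\label{slope}
\delta(s)\le s.
\end{equation}

\begin{lm}\label{retract}
Let $w$ have centre $q$. Put $m=w(t)$ and
\[
s=s(w)=\min\Bigl\{\frac{w(x)}{jm},\ \frac{w(y)}{(j+1)m},\ s_{\max}\Bigr\}.
\]
Then $w(M)\le A(w)-m+m\,\delta(s)$.
\end{lm}

\begin{proof}
Extend $w$ to the function field of $X(s)$ without rescaling. Its centre lies in $F(s)$ and meets the chart $v=1$. If $s<s_{\max}$, the centre is not the origin. The transform of $M$ is $t^{w_s(M)}M(s)$, where a general member of $M(s)$ restricts to an effective divisor $D_s\sim_\Q-K_{F(s)}$.

We claim that $(F(s),D_s)$ is log canonical at a general point of the centre. By Lemma~\ref{surface}, the only points to check are the two flexes that occur for \eqref{hyper} with $s=1/2$. There the Galois involution $\tau\mapsto-\tau$ acts by $x_s\mapsto-x_s$ and preserves $D_s$. If the pair were not log canonical at one flex, both flexes would be isolated non-klt points of $(F(s),(1-\epsilon)D_s)$ for small $\epsilon>0$. This contradicts the connectedness theorem.

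We have
\[
\frac{dt}t\wedge dx\wedge dy=N\,t^{(2j+1)s}\,\frac{d\tau}\tau\wedge dx_s\wedge dy_s.
\]
So the log discrepancy of $w$ for $(X(s),F(s))$ is $A(w)-m-(2j+1)ms$. As in \eqref{inv}, this number bounds $w(M(s))=w(M)-m\,w_s(M)$.
\end{proof}

\begin{lm}\label{extract}
Suppose that $(X,M)$ is not canonical at $q$. Then there are formal coordinates
\[
t,\qquad x'=x-\alpha(t),\qquad y'=y-\rho(t,x'),\qquad\rho(0,x')=O(x'^2),
\]
and a monomial valuation $w$ in them, with integral weights $(1,a,b)$, such that $a<b$ and $w(M)>a+b$. At a cusp we also have $b<2a$, and we may take $\rho=\beta(t)+\rho_1(t)x'$.
\end{lm}

\begin{proof}
By Lemma~\ref{ordinary}, (E1) and (E2), there is a weighted blow-up $w$ of $q$ with weights $(1,a,b)$, $a\le b$, such that $w(M)>a+b=A(w)-1$. Lemma~\ref{retract} and \eqref{slope} give $ms>m-1$. If $m\ge2$, then $w(t)$, $w(x)$ and $w(y)$ all exceed $1$, which is impossible. So $m=1$, and we may take $t$ as the first coordinate.

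Let $\nu_0$ be the induced valuation on $F$, with weights $(a,b)$. Lemma~\ref{surface}(i) gives $\nu_0(T)>a+b$. The tangent cone of $T$ is $y^2=0$. Hence $a<b$ and the curve $y'=0$ on $F$ is tangent to $y=0$, since otherwise $\nu_0(T)=2a$. At a cusp, $\nu_0(T)\le3a$, so $b<2a$.

Let $(\alpha(t),\beta(t))$ be the arc $x'=y'=0$. Replacing $x'$ by $x-\alpha(t)$ does not change $w$, and Weierstrass preparation gives the stated form of $y'$. If $b<2a$, the terms of $\rho$ of degree at least $2$ in $x'$ can be dropped.
\end{proof}

Let $w$ be as in Lemma~\ref{extract}, and suppose that $s=s(w)<1$. At a hyperflex this is automatic, with $s=1/2$. We have $\ord\alpha\ge js$ and $\ord\beta\ge(j+1)s$. The functions $x'/t^{js}$ and $y'/t^{(j+1)s}$ restrict on $F(s)$ to
\[
x_s-x_0,\qquad y_s-y_0-\gamma x_s^2
\]
for some constants $x_0,y_0,\gamma$. Here $\gamma=0$ at a cusp and $x_0=0$ at a hyperflex. Let $\nu$ be the monomial valuation on $F(s)$ in these two coordinates, with weights
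\[
p=a-js,\qquad r=b-(j+1)s,\qquad 0<p<r.
\]
By \eqref{slope}, $w(M)\le(2j+2)s+\nu(D_s)$. Therefore
\begin{equation}\label{dagger}
\nu(D_s)>p+r-s.
\end{equation}
The next two subsections show that this situation does not occur.

\subsection{Cusps}

Two valuations escape the estimates on $F(s)$, and we treat them first.

\begin{lm}\label{two}
In \eqref{cusp}, let $w$ have weights $(1,2,3)$ in $t,x,y'$, where either
\begin{enumerate}[(i)]
\item $d=1$, $i=3$ and $y'=y$, or
\item $d=2$ and $y'=y-y_1$, with $y_1=y_0t^2$ and $y_0\in\C^*$.
\end{enumerate}
Then $w(M)\le5$.
\end{lm}

\begin{proof}
Let $R_n$ be the free module of sections of $-nK_X$ over the local ring at $o$. Setting $v=1$, its elements are represented by the polynomials of degree at most $n$ in $u,x,y$, for the grading of the ambient space. A nonzero section $\sigma$ has an initial form $\In\sigma\in\C[\bar x,\bar y]$, where $\bar x=x/t^2$ and $\bar y=y'/t^3$.

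It is enough to find $\operatorname{rank}R_n$ elements $\sigma_l\in R_n$ with $w(\sigma_l)\le5n$ and with linearly independent initial forms. Indeed, any $\sigma\in R_n$ is then a combination $\sum c_l\sigma_l$ over the function field of $C$, and $w(\sigma)=\min(\ord c_l+w(\sigma_l))$. So $w(\sigma)>5n$ forces $\sigma\in tR_n$, whereas a general member of $M$ does not contain $F$.

(i) Put $P=u+\varepsilon t^3x$. The elements $u,P,y$ have degrees $1,2,3$ and values $5,6,3$. Their initial forms are $-\varepsilon(0)\bar x$, $\bar y^2-\bar x^3$ and $\bar y$. So the products $u^{e_1}P^{e_2}y^{e_3}$ with $e_3\le1$ have independent initial forms. The number of those of degree at most $n$ is the coefficient of $z^n$ in
\[
\frac{1+z^3}{(1-z)^2(1-z^2)},
\]
which is $\operatorname{rank}R_n$.

(ii) After an \'etale base change, let $u_0=O(t^4)$ solve $G(u_0,1,0)=y_1^2$. Expand the equation at $(u,x)=(u_0,0)$ as
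\[
y^2=y_1^2+U+G_3+G_4.
\]
Here $U$ is the linear part, $G_3$ consists of the terms of degrees $2$ and $3$ in $x,U$, and $G_4$ consists of those of degree $4$. The coefficient of $x^2$ is $O(t^4)$, and that of $x^3$ is $1+O(t^4)$. Since $y^2-y_1^2=2y_1y'+y'^2$, we obtain
\[
w(U)=5,\quad\In U=2y_0\bar y,\qquad w(G_3)=6,\quad\In G_3=\bar x^3,\qquad w(G_4)\ge8.
\]
The element $H=U-2y_1y'=y'^2-G_3-G_4$ has value $6$ and initial form $\bar y^2-\bar x^3$. Put
\[
P=U^2-4y_1^2H,\qquad Q=H^2-4y_1^2G_4.
\]
Then $P$ has degree $2$, value $10$ and initial form $4y_0^2\bar x^3$. Expanding $H^2=(U+2y_1^2-2y_1y)^2$ and substituting for $y^2$ shows that $Q$ has degree at most $3$. Its value is $12$, and $\In Q=(\bar y^2-\bar x^3)^2-c'\bar x^4$ for a constant $c'$.

In the lexicographic order with $\bar x>\bar y$, the initial forms of $U,x,P,Q$ have leading monomials $\bar y,\bar x,\bar x^3,\bar x^6$. So the products $U^{e_1}x^{e_2}P^{e_3}Q^{e_4}$ with $e_2\le2$ and $e_3\le1$ have independent initial forms. Those with $e_1+e_2+2e_3+3e_4\le n$ lie in $R_n$ and have value at most $5n$. They are counted by
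\[
\frac{(1+z+z^2)(1+z^2)}{(1-z)^2(1-z^3)}=\frac{1+z^2}{(1-z)^3},
\]
which is again the Hilbert series of $S$.
\end{proof}

\begin{lm}\label{forward}
If $(X,M)$ is not canonical at a cusp $q$, then $i\ge4$ and $\delta(1)>0$.
\end{lm}

\begin{proof}
Take $w$ from Lemma~\ref{extract} and put $s=s(w)$. Lemma~\ref{retract} gives $\delta(s)>0$. If $s\ge1$, then $i\ge4$, and $\delta(1)>0$ by concavity.

Suppose that $s<1$, so that $s\in\{\frac14,\frac13,\frac12,\frac23,\frac34\}$. Recall that $2\le a<b<2a$. If $x_0\neq0$ then $2s\in\Z$, and if $y_0\ne0$ then $3s\in\Z$. The point $q'=(x_0,y_0)$ is not a cusp of $F(s)$. This leaves three cases.

\emph{Case I: an anticanonical curve $T'$ of $F(s)$ has a node at $q'$.} Then $y_0=0$, $x_0\ne0$ and $s=1/2$. The tangent cone of $T'$ is $y_s^2=3x_0(x_s-x_0)^2$, so $\nu(T')=2p$. Since $r-p\ge\frac12$ and $p\ge1$, Lemma~\ref{surface}(i) gives
\[
\nu(D_s)\le\max\{2p,r\}\le p+r-\tfrac12,
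\]
contrary to \eqref{dagger}.

\emph{Case II: $d=1$ and the anticanonical curve through $q'$ is smooth there.} Now $\nu(D_s)\le r$, so \eqref{dagger} gives $a<3s$. This forces $s=3/4$, $i=3$ and $(a,b)=(2,3)$. Then $\ord\alpha\ge2$ and $\ord\beta\ge3$, so $w$ is the valuation of Lemma~\ref{two}(i). This contradicts $w(M)>5$.

\emph{Case III: $d=2$ and $y_0\ne0$.} Then $x_0=0$ and $s\in\{\frac13,\frac23\}$. Put $U=u_s-y_0^2$, and consider the curve $\Pi\in|-2K_{F(s)}|$ given by
\[
y_s=y_0+\frac{U}{2y_0}-\frac{U^2}{8y_0^3}.
\]
It is isomorphic to the irreducible plane quartic
\[
x_s^3+\frac{U^3}{8y_0^4}=\frac{U^4}{64y_0^6}.
\]
So it has a triple point at $q'$, and $\nu(\Pi)=3p$. In the decomposition \eqref{split} for $\Pi$ we have $\Pi\cdot D'=4$, and hence $\mult_{q'}D'\le4/3$. It follows that
\[
\nu(D_s)\le\max\{\tfrac32p,\tfrac43r\}.
\]
As $r-p/2\ge2-2s\ge s$, the first number is at most $p+r-s$. So \eqref{dagger} requires $\frac43r>p+r-s$, that is, $b>3a-6s$. Together with $b\le2a-1$, this forces $s=2/3$ and $(a,b)=(2,3)$. Then $\ord\alpha\ge2$ and $\ord\beta=2$, so $w$ is the valuation of Lemma~\ref{two}(ii). This again contradicts $w(M)>5$.
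\end{proof}

\begin{lm}\label{between}
Suppose that $q$ is a cusp with $i\ge4$ and $\delta(1)\ge0$. If $w$ has centre $q$ and $s(w)<1$, then $\varphi(w)\ge\varphi(w_1)$.
\end{lm}

\begin{proof}
Let $Y\to X$ be the weighted blow-up $w_1$, with exceptional divisor $E$. Let $\tilde F$ be the proper transform of $F$, and put $\Sigma=E\cap\tilde F$. Since $s(w)<1$, the centre of $w$ on $Y$ lies in $\Sigma$. For every divisorial valuation $\hat w$,
\begin{equation}\label{Y}
a(\hat w;Y,M_Y)=a(\hat w;X,M)+\delta(1)\,\hat w(E).
\end{equation}
We claim that $(Y,M_Y)$ is canonical along $\Sigma$.

Let $\mu\le6$ be the order of $D$ for the weights $(2,3)$. A general member of $M_Y$ restricts on $\tilde F$ to $\tilde D+(\mu-w_1(M))\Sigma$. The coefficient of $\Sigma$ is at most $1$, since $w_1(M)\ge5$. Also $\tilde D\cdot\Sigma=\mu/6\le1$. Inversion of adjunction, applied twice, proves the claim at the points of $\Sigma$ where $Y$ is smooth.

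The other two points of $\Sigma$ are terminal quotient singularities, of indices $2$ and $3$. Their blow-ups as in (E3) are the valuations with weights $(1,1,2)$ and $(1,1,1)$ in $t,x,y$. By Lemma~\ref{surface}(i), the orders of $M$ along them are at most $3$ and $2$, which are their discrepancies over $X$. By \eqref{Y}, (E1) and (E3), the claim holds at these points too.

Now \eqref{Y} gives $a(w;X,M)\ge-\delta(1)w(E)\ge-\delta(1)w(t)$. Since $a(w_1;X,M)=-\delta(1)$, the lemma follows from \eqref{phi}.
\end{proof}

\subsection{Hyperflexes}

\begin{lm}\label{hyperflex}
The pair $(X,M)$ is canonical at every simple hyperflex.
\end{lm}

\begin{proof}
Suppose not, and take $w$ from Lemma~\ref{extract}. Then $s=1/2$, $p=a-\frac12$ and $r=b-1$, so
\[
\max\{2p,r\}\le p+r-\tfrac12<\nu(D_s).
\]
The surface $F(s)$ is $y_s^2=u_s+x_s^4+2x_s^2$, and $\nu$ is centred at $q'=(0,y_0)$.

\emph{Step 1: $y_0=\pm1$ and $b\le2a$.} If $y_0=0$, the curve $u_s=0$ has a node at $q'$ and has value $2p$. Then Lemma~\ref{surface}(i) gives $\nu(D_s)\le\max\{2p,r\}$, a contradiction.

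So $y_0\neq0$, and the curve $\Gamma=(u_s=y_0^2)$ is smooth at $q'$. Hence $\nu(\Gamma)\le r$, and the divisor $D'$ of \eqref{split} satisfies $\nu(D')>p+r-\frac12$. Write $D'=\lambda\Gamma_0+\Omega$, where $\Gamma_0$ is the component of $\Gamma$ through $q'$ and $\Gamma_0\not\subset\Omega$. On $\Gamma_0$, the function $x_s$ is a local parameter, and $y_s-y_0-\gamma x_s^2$ vanishes to order at least $2$. Therefore
\[
\nu(\Omega)\le(\Omega\cdot\Gamma_0)\max\{p,r/2\}.
\]
If $\lambda=0$, this gives $\nu(D')\le\max\{2p,r\}$, a contradiction. So $\lambda>0$ and $\Gamma$ is reducible, which means that $y_0=\pm1$. Changing the sign of $y$ if necessary, let $y_0=1$. Then $\Gamma_0$ is the $(-1)$-curve $y_s=1+x_s^2$. Intersecting $D'$ with the other component gives $\lambda\le\frac12$, and so $\Omega\cdot\Gamma_0=1+\lambda\le\frac32$.

Suppose that $b>2a$. Then $r>2p$, $r\ge2$ and $r-p>1$.
\begin{itemize}
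\item If $\gamma=1$, then $\nu(\Gamma_0)=r$ and $\nu(\Omega)\le\frac32p$, so $\nu(D')\le\frac12r+\frac32p$.
\item If $\gamma\ne1$, then $\nu(\Gamma_0)=2p$, so $\nu(D')\le p+\frac34r$.
\end{itemize}
Both bounds are at most $p+r-\frac12$, a contradiction. Hence $b\le2a$.

\emph{Step 2: a line in $F$.} The curve $T\subset F$ is the union of two $(-1)$-curves $y=\pm x^2$, which lie in the smooth locus of $F$. They deform with the fibre, to curves
\[
u=c_1(t)x+c_0(t),\qquad y=\pm\kappa,\qquad\kappa=\kappa_2(t)x^2+\kappa_1(t)x+\kappa_0(t).
\]
Here $\kappa_2(0)=1$ and the other coefficients vanish at $o$. Comparing the coefficients of $1$ and $x$ in \eqref{hyper} gives $c_0,c_1=O(t^2)$. The coefficient of $x^2$ then gives $\kappa_0=t+O(t^2)$.

Put $\zeta=y+\kappa$. It is a local equation of the surface swept out by the deformations of one of the two lines, which we call $L$. On $F(s)$ we have $\zeta/t=y_s+1+x_s^2$, which is nonzero at $q'$. Thus $w(\zeta)=1$. The conormal bundle of $L$ in $X$ is $\O_L\oplus\O_L(1)$, with summands generated locally by $t$ and $\zeta$. Since $b\le2a$, we can change $y'$ by a multiple of $x'^2$, without changing $w$, so that $L=(t=y'=0)$.

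\emph{Step 3: the leading form along $L$.} Let $\sigma$ be the equation of a general member of $nM$, and let $\mu$ be its multiplicity along $L$. Lemma~\ref{surface}(i) gives $\mu\le n$. Let $\Lambda$ be the part of $\sigma$ of degree $\mu$ in $t,y'$, and let $\bar\zeta$ be the part of $\zeta$ of degree $1$. Write $\Lambda=\bar\zeta^h\Lambda_1$ with $\bar\zeta\nmid\Lambda_1$.

Modulo $\bar\zeta$, the form $\Lambda_1$ is $t^{\mu-h}$ times a nonzero section of $\O_L(n+h)$. This section vanishes to order at most $n+h$ at $q$. So some monomial of $\Lambda_1$ has degree at most $n+h$ in $x'$. Since $w(\bar\zeta)=1$ and $b\ge a+1$,
\[
w(\sigma)\le w(\Lambda)\le h+a(n+h)+b(\mu-h)\le(a+b)n.
\]
This contradicts $w(M)>a+b$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $\varphi(w)<\varphi(\ord_F)$, so that $a(w;X,M)<0$. By Lemmas~\ref{ordinary} and~\ref{hyperflex}, the centre of $w$ is a cusp $q$. By Lemma~\ref{forward}, $i\ge4$ and $\delta(1)>0$. If $\varphi(w)\ge\varphi(w_1)$, we are done.

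Otherwise $a(w;X(1),M_{X(1)})<0$, and Lemma~\ref{between} shows that $s(w)\ge1$. So the centre of $w$ on $X(1)$ meets the chart $v=1$, where $F(1)$ is smooth. By Lemma~\ref{surface} and \eqref{inv}, this centre is a cusp of $F(1)$. Hence $i>4$ and the centre is the origin.

Now $X(1)$ has an equation of the form \eqref{cusp}, with $i-4$ in place of $i$. Our arguments at a cusp used only that equation and Lemma~\ref{surface}, so they apply to $X(1)$. We repeat them, with $w_1,w_2$ in place of $\ord_F,w_1$, and so on. Each repetition lowers the non-negative number $w(x)/w(t)$ by $2$. So the process stops, at an integer $k\le i/4$ with $\varphi(w)\ge\varphi(w_k)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Cubic surface fibrations and conic bundles}

We finish by showing that the finiteness in Corollary~\ref{class} is special to degree $1$. No smoothness or generality is assumed here.

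\begin{prop}
Let $X\to B$ be a $3$-dimensional Mori fibre space with $\dim B>0$ that is not a $dP_1$ fibration. Then $X$ is birational to infinitely many pairwise non-isomorphic Mori fibre spaces.
\end{prop}

\begin{proof}
Suppose that $X$ is birational to a conic bundle. By \cite{Sa}, it has a standard model over a surface dominating any given birational model of the base. These models have unbounded Picard numbers.

This also covers $dP_d$ fibrations with $d\ge4$. The generic fibre has a rational point, so it is rational if $d\ge5$ and unirational if $d=4$ (see \cite{Ma}). In the second case, blowing up a general rational point gives a cubic surface containing a line, and hence a conic bundle.

Let $d=2$. The geometric generic branch quartic has a flex or a hyperflex. This gives a section of points of constant type over an \'etale neighbourhood of a general $o\in B$. The substitution of Section~\ref{construction} with $s=1$ replaces the fibre over $o$ by the Du Val surface $y^2=uv^3+x^3v$ or $y^2=uv^3+x^4$.

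Let $d=3$. At a general parabolic point of a smooth cubic surface, the tangent section is cuspidal. So, \'etale locally near a general $o$, the equation is
\[
y^2v=uv^2+x^3+(\text{terms of weight}>6),
\]
where $x,y,u,v$ have weights $2,3,6,0$. The same substitution gives the cubic $y^2v=uv^2+x^3$, whose only singular point has type $E_6$.

In both degrees we can make this replacement at any finite number of general points. By Lemma~\ref{glue} we obtain Mori fibre spaces with arbitrarily many singular fibres.
\end{proof}

\end{document}
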